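\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand\RR{{\mathbb R}}
\newcommand\EE{{\mathbb E}}
\newcommand\PP{{\mathbb P}}
\def\SS{{\mathbb S}}
\newcommand\cA{{\mathcal A}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cH{{\mathcal H}}
\newcommand\cK{{\mathcal K}}
\newcommand\cM{{\mathcal M}}
\newcommand\cT{{\mathcal T}}
\newcommand\re{\operatorname{Re}}
\newcommand\dist{\operatorname{dis}}
\def\la{\langle}
\def\ra{\rangle}
\let\vp=\varphi


\begin{document}
\title[Life span of measure valued solutions]
{The optimal moment condition and the life span of infinite energy solutions to the homogeneous Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

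\begin{abstract}
We determine which probability measures are admissible initial data for the homogeneous Boltzmann equation with a non-cutoff cross section of Maxwellian type. The cross section defines a family of weights $W_t$, and a measure valued solution exists on $[0,T]$ if and only if the initial datum has a finite $W_T$-moment. The solution is then unique, without any moment assumption on its competitors. For an angular singularity of order $2s$, the weight is $|v|^{2s}\exp(c\sqrt{T\log|v|})$ up to lower order factors. This gives a formula for the life span, which can be zero, finite or infinite.
\end{abstract}
\maketitle

\section{Introduction}\label{s1}

We study the Cauchy problem for the spatially homogeneous Boltzmann equation,
\begin{equation}\label{bol}
\partial_t f(t,v)=Q(f,f)(t,v),\qquad f(0,\cdot)=F_0,
\end{equation}
in which $F_0$ is a probability measure on the velocity space $\RR^3$. For molecules of Maxwellian type, the collision operator reads
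\[
Q(f,f)(v)=\int_{\RR^3}\int_{\SS^2}b(\cos\theta)\{f(v_*')f(v')-f(v_*)f(v)\}\,d\sigma dv_*,
\]
with
\[
u=v-v_*,\quad \cos\theta=\frac{u}{|u|}\cdot\sigma,\quad
v'=\frac{v+v_*}{2}+\frac{|u|}{2}\sigma,\quad v_*'=\frac{v+v_*}{2}-\frac{|u|}{2}\sigma .
\]
The letter $u$ will always stand for $v-v_*$. After symmetrization, the cross section $b\ge0$, $b\not\equiv0$, is supported in $0<\theta\le\pi/2$. Set
\[
d\beta=2\pi b(\cos\theta)\sin\theta\,d\theta,\qquad a_+=\cos\frac\theta2,\qquad a_-=\sin\frac\theta2 .
\]
Our only standing assumption is that the momentum transfer is finite:
\begin{equation}\label{mu}
\mu=\int a_-^2\,d\beta<\infty .
\end{equation}
The main examples are the singularity of inverse power law type,
\begin{equation}\label{power}
b(\cos\theta)\,\theta^{2+2s}\to K\quad(\theta\to0+),\qquad 0<s<1,\ K>0,
\end{equation}
and the singularity of Debye--Yukawa type,
\begin{equation}\label{debye}
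b(\cos\theta)\,\theta^{2}(\log\theta^{-1})^{-\nu}\to K\quad(\theta\to0+),\qquad \nu>0,\ K>0.
\end{equation}

Let $P_0$ be the set of probability measures on $\RR^3$, and let $P_\alpha$ consist of those with a finite moment of order $\alpha$. We do not normalize the mean. Write $\vp(\xi)=\cF(F)(\xi)=\int e^{-iv\cdot\xi}dF(v)$ and $\cK=\cF(P_0)$. The existing theory is governed by the constants
\begin{equation}\label{lambda}
\lambda_\alpha=\int(a_+^\alpha+a_-^\alpha-1)\,d\beta\in[0,\infty],\qquad 0<\alpha\le2 .
\end{equation}
Note that $\lambda_\alpha<\infty$ if and only if $\int a_-^\alpha d\beta<\infty$. Under \eqref{power}, this means $\alpha>2s$.

Uniqueness without cutoff goes back to Tanaka \cite{Tanaka} and, for finite energy solutions under \eqref{mu}, to Toscani--Villani \cite{TV}. Motivated by the self-similar solutions of Bobylev--Cercignani \cite{BC}, Cannone--Karch \cite{CK} constructed global solutions of infinite energy in
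\[
\cK^\alpha=\Big\{\vp\in\cK\,;\ \|\vp-1\|_\alpha=\sup_{\xi\neq0}|\xi|^{-\alpha}|\vp(\xi)-1|<\infty\Big\},
\]
and Morimoto \cite{Morimoto} reduced their assumption on $b$ to $\lambda_\alpha<\infty$. Morimoto--Wang--Yang then described the Fourier image of $P_\alpha$. Assuming $\lambda_{\alpha_0}<\infty$, they proved existence and uniqueness in $C([0,\infty),P_\alpha)$, first for $\alpha\in[\alpha_0,2)\setminus\{1\}$ in \cite{MWY1}, and then for all $\alpha\in(\alpha_0,2)$ in \cite[Theorem 1.5]{MWY2}. Higher moments were treated in \cite{CMWY}. The recent work of Tu--Wang \cite{TW} on \eqref{debye} is also set in $P_\alpha$ for some $\alpha>0$.

In all these results, the tail of $F_0$ is $O(R^{-\alpha})$ for some $\alpha$ with $\lambda_\alpha<\infty$, and the solution is global. As far as we know, neither a necessary condition for solvability nor a solution with finite life span has been given. The aim of this paper is to find the necessary and sufficient condition on $F_0$, for every $b$ satisfying \eqref{mu}.

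The answer is not a power moment, so we begin by classifying characteristic functions according to more general weights. Put
\[
W_0(r)=\min\{1,r^2\},
\]
and let $\cH$ be the class of functions
\begin{equation}\label{weight}
h(r)=\int_0^\infty W_0(\rho r)\,m(d\rho),\qquad r\ge0,
\end{equation}
where $m\ne0$ is a positive measure on $(0,\infty)$ and $h(1)<\infty$. For instance, $r^\alpha$ with $0<\alpha<2$ corresponds to $m(d\rho)=\frac12\alpha(2-\alpha)\rho^{-1-\alpha}d\rho$. Every $h\in\cH$ is continuous and nondecreasing, and $h(r)/r^2$ is nonincreasing. Hence
\begin{equation}\label{doubling}
\min\{1,\rho^2\}h(r)\le h(\rho r)\le\max\{1,\rho^2\}h(r),\qquad h(r+r')\le2h(r)+2h(r').
\end{equation}
Let $P_h=\{F\in P_0\,;\int h(|v|)dF<\infty\}$. By \eqref{doubling} and Fubini's theorem,
\begin{equation}\label{centering}
F\in P_h\iff\iint h(|u|)\,dF(v)dF(v_*)<\infty .
\end{equation}
On the Fourier side, define
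\begin{gather*}
\|\phi\|_h=\int_0^\infty\sup_{|\xi|=\rho}|\re\phi(\xi)|\,m(d\rho),\qquad
\cM^h=\{\vp\in\cK\,;\ \|\vp-1\|_h<\infty\},\\
\dist_h(\vp,\tilde\vp)=\|\vp-\tilde\vp\|_h+\sup_\xi\frac{|\vp(\xi)-\tilde\vp(\xi)|}{\la\xi\ra},\qquad \la\xi\ra=(1+|\xi|^2)^{1/2}.
\end{gather*}

\begin{theo}\label{class}
For every $h\in\cH$, we have $\cM^h=\cF(P_h)$, and $(\cM^h,\dist_h)$ is a complete metric space. Moreover, for $F_n,F\in P_h$, we have $\dist_h(\cF(F_n),\cF(F))\to0$ if and only if
\begin{equation}\label{conv}
\int\psi\,dF_n\to\int\psi\,dF\quad\mbox{for all $\psi\in C(\RR^3)$ with $|\psi(v)|\lesssim1+h(|v|)$}.
\end{equation}
\end{theo}

\begin{rema}
For $h(r)=r^\alpha$, this is a variant of \cite[Theorem 1.1]{MWY2}. The extension is elementary and rests on a classical way of reading moments from $1-\re\vp$, cf.\ \cite{Kawata}. Continuity with values in $P_h$ or $P_\alpha$ will be understood in the sense of \eqref{conv}.
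\end{rema}

\begin{proof}[Proof of Theorem \ref{class}]
The mean of $1-\cos(\xi\cdot v)$ over $|\xi|=\rho$ is $j(\rho|v|)$, where $j(x)=1-x^{-1}\sin x$. We have
\begin{equation}\label{j}
j(x)/x^2\mbox{ is nonincreasing},\qquad \tfrac17W_0\le j\le2W_0 .
\end{equation}
Indeed, the monotonicity is the inequality $3\sin x\le x(2+\cos x)$, and $j(x)\ge j(1)>1/7$ for $x\ge1$. Since also $1-\cos x\le2W_0(|x|)$, the function $A(\rho)=\int W_0(\rho|v|)dF$ satisfies
\begin{equation}\label{basic}
\tfrac17A(\rho)\le\sup_{|\xi|=\rho}(1-\re\vp(\xi))\le2A(\rho).
\end{equation}
As $\int A\,dm=\int h(|v|)dF$, this gives $\cM^h=\cF(P_h)$. A Cauchy sequence $\vp_n$ converges locally uniformly, so its limit $\vp$ is in $\cK$. Fatou's lemma gives $\|\vp_n-\vp\|_h\le\liminf_k\|\vp_n-\vp_k\|_h$, and completeness follows.

The second term in $\dist_h$ metrizes weak convergence. Suppose therefore that $F_n\to F$ weakly. Define $A_n$ from $F_n$, and put $\delta_n(\rho)=\sup_{|\xi|=\rho}|\re(\vp_n-\vp)|$. Then $A_n\to A$ and $\delta_n\to0$ pointwise, and \eqref{basic} yields
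\[
\delta_n\le2A_n+2A,\qquad A_n\le14A+7\delta_n .
\]
By dominated convergence with varying majorants, $\int\delta_n\,dm\to0$ if and only if $\int h\,dF_n\to\int h\,dF$. The latter is equivalent to \eqref{conv}, by Fatou's lemma for weak convergence applied to $C(1+h)\pm\psi$.
\end{proof}

We now specify the notion of solution. Denote by $[\,\cdot\,]_\theta$ the mean in $\sigma$ over the circle on which the deviation angle is $\theta$, and put
\[
\cA_\theta\psi(v,v_*)=\tfrac12\big[\psi(v')+\psi(v_*')-\psi(v)-\psi(v_*)\big]_\theta,\qquad \cA\psi=\int\cA_\theta\psi\,d\beta .
\]
We have $v'-v=v_*-v_*'$, $|v'-v|=a_-|u|$ and $[v'-v]_\theta=-a_-^2u$. Thus Taylor's formula gives
\begin{equation}\label{taylor}
|\cA_\theta\psi|\le\min\big\{2\|\psi\|_\infty,\ \|D^2\psi\|_\infty a_-^2|u|^2\big\},
\end{equation}
so that $\cA\psi$ is well defined for $\psi\in C_b^2$. A \emph{solution on $[0,T]$} is a weakly continuous family $(F_t)_{0\le t\le T}$ in $P_0$ such that, for each $\psi\in C_0^\infty(\RR^3)$, the function $\cA\psi$ is integrable with respect to $dF_t(v)dF_t(v_*)dt$ and
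\begin{equation}\label{weak}
\int\psi\,dF_t=\int\psi\,dF_0+\int_0^t\iint\cA\psi\,dF_\tau dF_\tau d\tau,\qquad0\le t\le T .
\end{equation}
No moment is required, and the test functions have compact support. For the cutoff cross section $b_n=\min\{b,n\}$, Wild's construction \cite{Wild} gives a global solution for every $F_0\in P_0$. We denote it by $F_t^n$.

Next we introduce the weights. Define a measure $\Pi$ on $(0,\infty)$ by
\[
\int g\,d\Pi=\int\big\{a_+^2\,g(-\log a_+)+a_-^2\,g(-\log a_-)\big\}d\beta .
\]
Since $-\log a_+\le a_-^2$, \eqref{mu} implies $\int\min\{1,x\}d\Pi<\infty$. Let $S_t$ be the subordinator without drift whose L\'evy measure is $\Pi$. That is, $S_t$ is the sum of the $x$-coordinates of the points in $[0,t]\times(0,\infty)$ of a Poisson process with intensity $dt\,\Pi(dx)$. For $t>0$ and real $z$, one has
\begin{equation}\label{LK}
\EE e^{zS_t}=\exp\Big(t\int(e^{zx}-1)\,d\Pi\Big),
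\end{equation}
where both sides may be infinite, see \cite{Sato}. In particular, $X_t=e^{S_t}\ge1$ satisfies $\EE X_t^{2-\alpha}=e^{\lambda_\alpha t}$. Put
\begin{equation}\label{W}
W_t(r)=\EE\min\{r^2,X_t^2\}=\EE\big[X_t^2\,W_0(r/X_t)\big].
\end{equation}
This function depends only on $b$ and $t$. It belongs to $\cH$, is nondecreasing in $t$, and satisfies
\begin{equation}\label{Wpower}
W_t(r)\le e^{\lambda_\alpha t}r^\alpha,\qquad0<\alpha\le2 .
\end{equation}
The main result is the following.

\begin{theo}\label{main}
Assume \eqref{mu}, and let $F_0\in P_0$ and $T>0$.
\begin{enumerate}
\item[(i)] If
\begin{equation}\label{crit}
\int W_T(|v|)\,dF_0(v)<\infty,
\end{equation}
or equivalently $\cF(F_0)\in\cM^{W_T}$, then \eqref{bol} has exactly one solution on $[0,T]$. Moreover, $F_t^n\to F_t$ weakly for every $t\in[0,T]$.
\item[(ii)] If \eqref{crit} fails, then \eqref{bol} has no solution on $[0,T]$, and the cutoff solutions lose all their mass:
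\begin{equation}\label{vanish}
\lim_{n\to\infty}\ \sup_{z\in\RR^3}F_T^n(\{|v-z|\le R\})=0\quad\mbox{for every }R>0 .
\end{equation}
\end{enumerate}
Thus the life span of the solution is $T^*=\sup\{t\ge0\,;\int W_t(|v|)dF_0<\infty\}$. If $0<T^*<\infty$ and \eqref{crit} fails for $T=T^*$, then $F_t$ itself vanishes in the sense of \eqref{vanish} as $t\uparrow T^*$.
\end{theo}

\begin{rema}
If $\vp_0=\cF(F_0)\in\cK^\alpha$ and $\lambda_\alpha<\infty$, then \eqref{basic} and \eqref{W} give $\int W_t\,dF_0\le7e^{\lambda_\alpha t}\|\vp_0-1\|_\alpha$. Hence the data of \cite{CK,Morimoto,MWY1,MWY2} satisfy \eqref{crit} for all $T$. The solutions in those papers are limits of $F_t^n$, so they coincide with ours, and they are unique among all solutions. By \eqref{vanish}, a weaker notion of solution cannot restore existence as long as it is based on the cutoff approximation. With cutoff, mass can escape only as $t\to\infty$; see \cite{CGR} for that phenomenon.
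\end{rema}

The same weights describe the evolution of moments. For $h$ as in \eqref{weight}, set
\[
h_t(r)=\int_0^\infty W_t(\rho r)\,m(d\rho)=\EE\big[X_t^2\,h(r/X_t)\big]\in[0,\infty].
\]
Let $\cT_h(F,\tilde F)$ be the infimum of $\int h(|v-\tilde v|)\,dH(v,\tilde v)$ over all couplings $H$ of $F$ and $\tilde F$. We write $\cT_\alpha$ when $h(r)=r^\alpha$.

\begin{theo}\label{stability}
Assume \eqref{mu}. Let $F_t$ and $\tilde F_t$ be solutions on $[0,T]$, and let $h\in\cH$. Then
\begin{equation}\label{stab}
\cT_h(F_t,\tilde F_t)\le\cT_{h_t}(F_0,\tilde F_0),\qquad0\le t\le T .
\end{equation}
If $\int h_T(|v|)dF_0<\infty$, then $F_t\in C([0,T],P_h)$. Conversely, if $m$ is carried by $(0,1]$ and $F_T\in P_h$, then $\int h_T(|v|)dF_0<\infty$.
\end{theo}

For power moments, this gives the exact range of validity of \cite[Theorem 1.5]{MWY2}.

\begin{coro}\label{coro-alpha}
Assume \eqref{mu}, and let $0<\alpha<2$.
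\begin{enumerate}
\item[(i)] If $\lambda_\alpha<\infty$, then every $F_0\in P_\alpha$ has a unique global solution. It belongs to $C([0,\infty),P_\alpha)$ and conserves the mean if $\alpha>1$. Any two such solutions satisfy
\[
\cT_\alpha(F_t,\tilde F_t)\le e^{\lambda_\alpha t}\,\cT_\alpha(F_0,\tilde F_0).
\]
\item[(ii)] If $\lambda_\alpha=\infty$, then there is a radially symmetric $F_0\in P_\alpha$ such that, for every $T>0$, no solution on $[0,T]$ has $F_T\in P_\alpha$.
\end{enumerate}
\end{coro}

\begin{rema}
The existence in {\rm(i)} is known from \cite{MWY1,MWY2}, apart from the continuity in time when $\alpha=\alpha_0=1$. The stability estimate is linear, whereas the one in \cite[Theorem 1.8]{MWY2} contains a H\"older term. For $\alpha=2$ it would be Tanaka's theorem \cite{Tanaka}; for $\alpha=1$, compare \cite{FM}.
\end{rema}

For the cross sections \eqref{power} and \eqref{debye}, the life span can be computed. We use the convention $\sup\emptyset=0$.

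\begin{coro}\label{coro-life}
Assume \eqref{mu}, and let $F_0\in P_0$.
\begin{enumerate}
\item[(i)] Under \eqref{power}, with $\kappa=2\pi4^{-s}K$, we have
\[
T^*=\frac{\zeta^2}{4\kappa},\qquad\zeta=\sup\Big\{z\ge0\,;\int_{|v|\ge2}|v|^{2s}e^{z\sqrt{\log|v|}}\,dF_0<\infty\Big\}.
\]
\item[(ii)] If, in addition,
\begin{equation}\label{dini}
\int_0^{\pi/2}\big|b(\cos\theta)\theta^{2+2s}-K\big|\frac{d\theta}{\theta}<\infty,
\end{equation}
then a solution on $[0,T]$ exists if and only if
\[
\int_{|v|\ge2}|v|^{2s}(\log|v|)^{-3/4}\exp\big(2\sqrt{\kappa T\log|v|}\big)\,dF_0<\infty .
\]
\item[(iii)] Under \eqref{debye}, we have
\begin{gather*}
T^*=\frac{1}{2\pi K\,\Gamma(\nu+2)}\Big(\frac{\nu+1}{\nu+2}\,\zeta\Big)^{\nu+2},\\
\zeta=\sup\Big\{z\ge0\,;\int_{|v|\ge2}\exp\big(z(\log|v|)^{\frac{\nu+1}{\nu+2}}\big)dF_0<\infty\Big\}.
\end{gather*}
\end{enumerate}
\end{coro}

\begin{rema}
Assume \eqref{power} and \eqref{dini}, and consider the smooth probability density
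\[
f_0(v)=C\la v\ra^{-3-2s}\,\Theta^{-d}e^{-\zeta\sqrt\Theta},\qquad\Theta=1+\log\la v\ra ,
\]
which has finite entropy. If $\zeta=0$ and $d=2$, then $f_0\in P_{2s}$, but there is no solution on any time interval. If $\zeta>0$, then $T^*=\zeta^2/(4\kappa)$. In this case, the solution reaches $T^*$ and cannot be continued when $d>1/4$, while it vanishes as $t\uparrow T^*$ when $d\le1/4$. Under \eqref{debye}, there are global solutions with no finite moment of positive order.
\end{rema}

The necessity of \eqref{crit} and the uniqueness are proved in the Fourier space. Put $\xi^\pm=(\xi\pm|\xi|\sigma)/2$ and
\[
B_\theta\vp(\xi)=[\vp(\xi^+)\vp(\xi^-)]_\theta-\vp(\xi),
\]
where $\theta$ is now the angle between $\sigma$ and $\xi$. Bobylev's identity \cite{Bobylev}, obtained by the reflection that exchanges $u/|u|$ and $\xi/|\xi|$, states that $B_\theta\vp(\xi)=\iint\cA_\theta e_\xi\,dFdF$ for $e_\xi(v)=e^{-iv\cdot\xi}$ and any $F\in P_0$. By \eqref{taylor},
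\begin{equation}\label{Bbound}
|B_\theta\vp(\xi)|\le2\iint W_0(a_-|\xi||u|)\,dFdF .
\end{equation}
Given a solution $F_t$, define
\begin{gather*}
\Lambda(r)=\int W_0(a_-r)\,d\beta\in\cH,\\
q(t)=\iint\Lambda(|u|)\,dF_tdF_t,\qquad p(t)=\iint e^{-|u|^2}dF_tdF_t .
\end{gather*}
The key step is the following set of estimates, which hold for every solution.

\begin{theo}\label{fourier}
Assume \eqref{mu}, and let $F_t$ be a solution on $[0,T]$. Then $q\in L^1(0,T)$, and $\vp(t)=\cF(F_t)$ satisfies
\begin{equation}\label{bob}
\vp(t,\xi)=\vp(0,\xi)+\int_0^t\int B_\theta\vp(\tau,\xi)\,d\beta d\tau .
\end{equation}
Furthermore, for $0\le t\le T$ and $0<\rho\le1$,
\begin{gather}
\iint W_t(\rho|u|)\,dF_0dF_0\le14\exp\Big(28\int_0^tq\,d\tau\Big)\iint W_0(\rho|u|)\,dF_tdF_t,\label{back}\\
\int_0^tq\,d\tau\le\frac{7e^{4\mu t}}{p(t)} .\label{coer}
\end{gather}
\end{theo}

\begin{rema}
Several tools come from earlier work. The process $X_t^{-2}$ is Bertoin's tagged fragment \cite{Bertoin} for the fragmentation that splits energy in the proportions $a_+^2$ and $a_-^2$. The corresponding equation of KPP type is studied in \cite{BHK}, and tree representations of cutoff solutions in \cite{DR}. The coupling in Lemma \ref{cutoff} is Tanaka's \cite{Tanaka}, see also \cite{BoCa}. Treating grazing collisions as an error term in the uniqueness proof follows \cite{TV,CK}. The proof of \eqref{coer} adapts the cancellation and coercivity arguments of \cite{ADVW}. Backward estimates of power moments, for solutions already known to lie in some $P_\alpha$, appear in \cite{TW}. The new point in \eqref{back} is that the whole nonlinearity is absorbed by the factor $\exp(28\int q)$, which is finite for every solution.
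\end{rema}

The three remaining theorems are proved in Section \ref{s2}, and the corollaries in Section \ref{s3}.

\section{Proofs of Theorems \ref{main}, \ref{stability} and \ref{fourier}}\label{s2}

Let $\beta_n$, $\Pi_n$, $X_t^n$ and $W_t^n$ be the objects associated with $b_n$. Both $\beta_n$ and $\Pi_n$ have the same finite total mass $\gamma_n$. For a bounded Borel function $f$ on $(0,R]$ or on $(0,\infty)$, put
\[
\cG_nf(r)=\int\{f(a_+r)+f(a_-r)\}\,d\beta_n=\int e^{2x}f(re^{-x})\,\Pi_n(dx),\qquad L_n=\cG_n-\gamma_n .
\]
The operator $\cG_n$ preserves positivity and has norm $2\gamma_n$ in the supremum norm. Expanding $e^{t\cG_n}$ in a power series gives the compound Poisson formula
\begin{equation}\label{semigroup}
e^{tL_n}f(r)=\EE\big[(X_t^n)^2f(r/X_t^n)\big].
\end{equation}
In particular, $e^{tL_n}$ maps $r\mapsto W_0(cr)$ to $r\mapsto W_t^n(cr)$ for every $c\ge0$.

\begin{lemm}\label{lemW}
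The weight $W_t$ is nondecreasing with respect to $b$. We have $W_t^n\uparrow W_t$ as $n\to\infty$, and $W_\tau\uparrow W_t$ as $\tau\uparrow t$. Moreover,
\begin{equation}\label{Wint}
\int_0^T\int W_t(a_-r)\,d\beta dt\le(1+\mu T)\,W_T(r).
\end{equation}
\end{lemm}

\begin{proof}
Increasing $b$ increases $\Pi$, and thus adds an independent subordinator to $S_t$. Since $\Pi_n\uparrow\Pi$, we may arrange that $X_t^n\uparrow X_t$ almost surely. Also, $S$ almost surely does not jump at a given time. The first three assertions now follow from \eqref{W}. By \eqref{doubling}, $W_t^n(a_+r)\ge a_+^2W_t^n(r)$, so that
\[
\partial_tW_t^n(r)=L_nW_t^n(r)\ge\int W_t^n(a_-r)\,d\beta_n-\mu W_t^n(r).
\]
Integrating over $[0,T]$ and letting $n\to\infty$, we get \eqref{Wint} by monotone convergence.
\end{proof}

\begin{lemm}\label{compare}
Let $f$ and $g$ be Borel functions of $(t,r)$, where $t\in[0,T]$ and $r$ ranges over $(0,R]$ or $(0,\infty)$. Assume that $f$ is bounded and that $|g(t,r)|\le\bar g(t)$ with $\bar g\in L^1(0,T)$. If
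\begin{equation}\label{duhamel}
f(t)\le e^{-\gamma_nt}f(0)+\int_0^te^{-\gamma_n(t-\tau)}\{\cG_nf(\tau)+g(\tau)\}\,d\tau,
\end{equation}
then
\[
f(t)\le e^{tL_n}f(0)+\int_0^te^{(t-\tau)L_n}g(\tau)\,d\tau .
\]
The same is true with both inequalities reversed.
\end{lemm}

\begin{proof}
Since $\cG_n$ preserves positivity, \eqref{duhamel} can be iterated. After $k$ steps, the remainder is at most $(2\gamma_nT)^k\sup|f|/k!$ in absolute value, and the other terms are partial sums of the series for the asserted bound.
\end{proof}

\subsection{Existence and stability under the cutoff assumption}
For $F,F_*\in P_0$, let $F\circ F_*$ be the law of $v'$ when $v$, $v_*$ and $\theta$ are independent with laws $F$, $F_*$ and $\beta_n/\gamma_n$, and $\sigma$ is uniform on its circle. The cutoff equation is $\partial_tF=\gamma_n(F\circ F-F)$. It is solved by the Wild sum
\begin{equation}\label{wild}
\begin{gathered}
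F_t^n=e^{-\gamma_nt}\sum_{k\ge1}(1-e^{-\gamma_nt})^{k-1}F^{(k)},\\
F^{(1)}=F_0,\qquad F^{(k)}=\frac1{k-1}\sum_{i=1}^{k-1}F^{(i)}\circ F^{(k-i)},
\end{gathered}
\end{equation}
which converges in total variation and is a probability measure.

\begin{lemm}\label{cutoff}
Let $H_0$ be a coupling of $F_0,\tilde F_0\in P_0$. For every $t\ge0$, there is a coupling $H_t^n$ of $F_t^n$ and $\tilde F_t^n$ such that
\begin{equation}\label{cut-stab}
\int W_0(\rho|v-\tilde v|)\,dH_t^n\le\int W_t(\rho|v-\tilde v|)\,dH_0\quad\mbox{for all }\rho>0 .
\end{equation}
In particular,
\begin{equation}\label{cut-mom}
\int W_0(\rho|v|)\,dF_t^n\le\int W_t(\rho|v|)\,dF_0 .
\end{equation}
\end{lemm}

\begin{proof}
Given two pairs $(v,\tilde v)$ and $(v_*,\tilde v_*)$, let $\mathbf k$ and $\tilde{\mathbf k}$ be the directions of $u$ and $\tilde u=\tilde v-\tilde v_*$. A fixed unit vector is used as the direction of $0$. Choose, in a Borel way, a rotation $O$ with $O\mathbf k=\tilde{\mathbf k}$ whose axis is orthogonal to $\mathbf k$ and $\tilde{\mathbf k}$. For $\sigma$ uniform on the circle $\sigma\cdot\mathbf k=\cos\theta$, set
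\[
v'=\frac{v+v_*}2+\frac{|u|}2\sigma,\qquad\tilde v'=\frac{\tilde v+\tilde v_*}2+\frac{|\tilde u|}2O\sigma .
\]
Then $O\sigma$ is uniform on the corresponding circle around $\tilde{\mathbf k}$. We thus obtain a product $\circ$ for probability measures on $\RR^6$ which acts on each marginal as the previous one. Define $H_t^n$ by \eqref{wild} with this product. It couples $F_t^n$ and $\tilde F_t^n$, and solves $\partial_tH=\gamma_n(H\circ H-H)$.

Write $z=v-\tilde v$ and $z_*=v_*-\tilde v_*$. No unit vector is moved by $O$ through a larger angle than $\mathbf k$, so $\sigma\cdot O\sigma\ge\mathbf k\cdot\tilde{\mathbf k}$. Therefore the vector $|u|\sigma-|\tilde u|O\sigma$ has length at most $|z-z_*|$. Its mean is $\cos\theta\,(z-z_*)$. It follows that
\begin{align*}
\big[|v'-\tilde v'|^2\big]_\theta&\le\frac{|z+z_*|^2+|z-z_*|^2}4+\frac{\cos\theta}2(|z|^2-|z_*|^2)\\
&=a_+^2|z|^2+a_-^2|z_*|^2 .
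\end{align*}
The function $x\mapsto\min\{1,\rho^2x\}$ is nondecreasing, concave and subadditive. Hence
\[
\big[W_0(\rho|v'-\tilde v'|)\big]_\theta\le W_0(a_+\rho|z|)+W_0(a_-\rho|z_*|).
\]
Consequently, $f(t,\rho)=\int W_0(\rho|z|)dH_t^n$ satisfies \eqref{duhamel} with $g=0$. Lemma \ref{compare}, \eqref{semigroup} and $W_t^n\le W_t$ give \eqref{cut-stab}. For \eqref{cut-mom}, take $\tilde F_0=\delta_0$, which is stationary.
\end{proof}

\subsection{Proof of Theorem \ref{fourier}}
We divide the proof into three steps.

\smallskip
\noindent{\it Step 1: integrability of $q$.}
By weak continuity, $\{F_t\}_{0\le t\le T}$ is tight. Choose $R\ge1$ such that $F_t(\{|v|\le R\})\ge1/2$ for all $t$. Take $\chi\in C_0^\infty(\{|z|<3R\})$ with $0\le\chi\le1$ and $\chi=1$ on $\{|z|\le R\}$. For $|v|\le R$, set
\[
\psi_v(z)=\chi(z)\Big(1-\frac{|z-v|^2}{16R^2}\Big).
\]
Then $\psi_v(v)=1$, and $1-\psi_v(z)\ge W_0(|z-v|/4R)$ for all $z$. If $|u|\ge6R$, then $|v_*'-v|=a_+|u|>4R$, so that $\psi_v(v_*)=\psi_v(v_*')=0$. For such $v$ and $v_*$,
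\[
-\cA\psi_v(v,v_*)\ge\frac12\int W_0\Big(\frac{a_-|u|}{4R}\Big)d\beta\ge\frac{\Lambda(|u|)}{32R^2}.
\]
Now $\psi_v$ is a linear combination of the five fixed test functions $\chi$, $\chi z_1$, $\chi z_2$, $\chi z_3$ and $\chi|z|^2$, with coefficients bounded uniformly in $|v|\le R$. Since $\Lambda$ is bounded on $[0,6R]$, the definition of a solution implies
\[
\int_0^T\int_{|v|\le R}\int\Lambda(|u|)\,dF_t(v_*)dF_t(v)dt<\infty .
\]
By \eqref{doubling} and the choice of $R$, we get $\int_0^T\int\Lambda(|v_*|)dF_tdt<\infty$, and then $q\in L^1(0,T)$.

Apply \eqref{weak} to $\psi=\chi(\cdot/k)e_\xi$. By \eqref{taylor}, $|\cA\psi|\le C_\xi\Lambda(|u|)$ uniformly in $k\ge1$. For fixed $v$ and $v_*$, we have $\cA\psi=\cA e_\xi$ when $k$ is large. Dominated convergence gives \eqref{bob}.

\smallskip
\noindent{\it Step 2: proof of \eqref{back}.}
Put
\[
y=|\vp|^2,\qquad w=1-y=\iint(1-\cos(\xi\cdot u))\,dF_tdF_t,
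\]
and write $y^\pm$, $w^\pm$ for the values at $\xi^\pm$. By \eqref{bob}, $y$ is absolutely continuous in $t$, and $\partial_ty=\int2\re(\bar\vp B_\theta\vp)d\beta$. The inequality $2\re(\bar\vp\vp^+\vp^-)\le y+y^+y^-$ shows that
\begin{equation}\label{sub}
2\re(\bar\vp B_\theta\vp)\le[y^+y^-]_\theta-y=w-[w^++w^--w^+w^-]_\theta .
\end{equation}
By \eqref{Bbound}, $\int|B_\theta\vp|d\beta\le2\la\xi\ra^2q(t)$. This justifies the use of Fubini's theorem in this step and the next.

Let $\omega(t,\rho)=\iint j(\rho|u|)dF_tdF_t$ be the mean of $w$ over $|\xi|=\rho$. If $\xi$ is uniform on this sphere and $\sigma$ is uniform on its circle, then $\xi^\pm$ is uniform on the sphere of radius $a_\pm\rho$. For $\rho\le1$, we have
\[
0\le w^-\le2\iint W_0(a_-|u|)\,dF_tdF_t,
\]
and \eqref{j} gives
\[
\omega(t,a_+\rho)\le2\iint W_0(\rho|u|)\,dF_tdF_t\le14\,\omega(t,\rho).
\]
Thus the mean of $w^+w^-$ is at most $28\,\omega(t,\rho)\iint W_0(a_-|u|)dF_tdF_t$. Averaging \eqref{sub} and integrating in $\theta$, we obtain for almost every $t$
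\[
\partial_t\omega(t,\rho)\ge\int\{\omega(t,a_+\rho)+\omega(t,a_-\rho)-\omega(t,\rho)\}\,d\beta-28q(t)\,\omega(t,\rho).
\]
The integrand is nonnegative, because $j(x)/x^2$ is nonincreasing and $a_+^2+a_-^2=1$. So we may replace $\beta$ by $\beta_n$. Then
\[
f(t,\rho)=\exp\Big(28\int_0^tq\,d\tau\Big)\omega(t,\rho)
\]
is bounded, absolutely continuous in $t$, and satisfies $\partial_tf\ge L_nf$ for $0<\rho\le1$. By Lemma \ref{compare} with reversed inequalities, \eqref{j} and \eqref{semigroup},
\[
f(t,\rho)\ge e^{tL_n}\omega(0,\cdot)(\rho)\ge\frac17\iint W_t^n(\rho|u|)\,dF_0dF_0 .
\]
Letting $n\to\infty$ and using $j\le2W_0$, we arrive at \eqref{back}.

\smallskip
\noindent{\it Step 3: proof of \eqref{coer}.}
Let $G(\xi)=(4\pi)^{-3/2}e^{-|\xi|^2/4}$, so that $p(t)=\int Gy\,d\xi\in(0,1]$. Fix $t$ and $\theta$. The vectors $\xi^+$ and $\xi^-$ are orthogonal, with lengths $a_\pm|\xi|$. If $\xi$ has density $G$, then by rotation invariance $(\xi^+,\xi^-)$ has the law of $(a_+\eta,a_-|\eta|\mathbf n)$, where $\eta$ has density $G$ and $\mathbf n$ is uniform on the unit circle orthogonal to $\eta$. The mean of $\cos(a_-|\eta|\mathbf n\cdot u)$ in $\mathbf n$ is $J_0(a_-|\eta\times u|)$, and the Bessel function satisfies $1-J_0\ge\frac15W_0$. Hence
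\begin{equation}\label{gauss}
\int G\,[y^+y^-]_\theta\,d\xi\le p_\theta-\frac15\iiint G(\eta)y(a_+\eta)W_0(a_-|\eta\times u|)\,d\eta\,dF_tdF_t,
\end{equation}
where
\[
p_\theta=\int G(\eta)y(a_+\eta)\,d\eta=\iint e^{-a_+^2|u|^2}dF_tdF_t\ge p .
\]
Since $G$ is radially decreasing and $a_-^2\le1/2$, a change of variable gives
\[
p_\theta\le a_+^{-3}p\le(1+4a_-^2)p .
\]
For $u\ne0$, the set $\{\eta\,;|\eta\times u|^2<p|u|^2\}$ has $G$-measure $1-e^{-p/4}\le p/4$. Outside this set, $W_0(a_-|\eta\times u|)\ge pW_0(a_-|u|)$. As $0\le y\le1$, the $\eta$-integral in \eqref{gauss} is at least
\[
p\,W_0(a_-|u|)\Big(p_\theta-\frac p4\Big)\ge\frac34p^2W_0(a_-|u|).
\]
Combining these estimates with \eqref{sub} and integrating in $\theta$, we find
\[
p'\le4\mu p-\frac3{20}p^2q\quad\mbox{for almost every }t .
\]
Therefore $(e^{4\mu t}/p)'\ge\frac3{20}q$, and \eqref{coer} follows. This proves Theorem \ref{fourier}.

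\subsection{Existence without the cutoff assumption}\label{s-exist}
Assume \eqref{crit}. By \eqref{cut-mom}, for all $n$ and all $t\le T$,
\[
F_t^n(\{|v|\ge1/\rho\})\le\int W_T(\rho|v|)\,dF_0 .
\]
The right hand side tends to $0$ as $\rho\to0$. Hence all the $F_t^n$ lie in one weakly compact subset of $P_0$. With $\beta_0=0$, put
\[
E_k(t)=\iint W_t(a_-|v|)\,d(\beta-\beta_k)\,dF_0(v),\qquad k\ge0 .
\]
By \eqref{Wint} and \eqref{crit}, $E_0\in L^1(0,T)$. Dominated convergence then gives $E_k\to0$ in $L^1(0,T)$. From \eqref{doubling} and \eqref{cut-mom}, we have
\begin{equation}\label{pair}
\iint W_0(a_-|u|)\,dF_t^ndF_t^n\le4\int W_t(a_-|v|)\,dF_0 .
\end{equation}
Together with \eqref{taylor}, this yields, for $\psi\in C_0^\infty$,
\begin{equation}\label{tail}
\iiint|\cA_\theta\psi|\,d(\beta-\beta_k)\,dF_t^ndF_t^n\le C_\psi E_k(t).
\end{equation}
The case $k=0$ shows that the functions $t\mapsto\int\psi\,dF_t^n$ are equicontinuous. By the Ascoli--Arzel\`a theorem, a subsequence of $F_t^n$ converges weakly, for every $t\in[0,T]$, to a weakly continuous family $F_t$ in $P_0$.

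The bound \eqref{pair} passes to the limit for each $\theta$, so \eqref{tail} also holds for $F_t$. In particular, $\cA\psi$ is integrable with respect to $dF_tdF_tdt$. In the weak formulation for $F_t^n$, write $\beta_n=\beta_k+(\beta_n-\beta_k)$ for $n\ge k$. The function $\int\cA_\theta\psi\,d\beta_k$ is bounded and continuous on $\RR^6$, so the corresponding term converges as $n\to\infty$. The other term, and its counterpart for $F_t$, are bounded by $C_\psi\|E_k\|_{L^1}$. Letting $k\to\infty$, we obtain \eqref{weak}.

\subsection{Uniqueness without the cutoff assumption}\label{s-unique}
Let $F_t$ be any solution on $[0,T]$. Apply \eqref{back} with $\rho=1$ to its restriction to $[\tau,T]$. This gives
\[
\iint W_{T-\tau}(|u|)\,dF_\tau dF_\tau\le M:=14\exp\Big(28\int_0^Tq\,dt\Big),\qquad0\le\tau<T .
\]
Fix $t<T$. Since the weights are nondecreasing in time, \eqref{Wint} implies for $\tau\le t$
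\[
(T-t)\int W_{t-\tau}(a_-r)\,d\beta\le\int_{t-\tau}^{T-\tau}\int W_{t'}(a_-r)\,d\beta dt'\le(1+\mu T)W_{T-\tau}(r).
\]
Consequently,
\begin{equation}\label{dominate}
\int_0^t\iiint W_{t-\tau}(a_-|u|)\,d\beta\,dF_\tau dF_\tau d\tau\le\frac{(1+\mu T)Mt}{T-t}<\infty .
\end{equation}

We compare $\vp=\cF(F_t)$ with $\vp_n=\cF(F_t^n)$, where the initial datum is the same. By \eqref{bob}, the difference $D=\vp-\vp_n$ satisfies $D(0)=0$ and
\[
\partial_tD+\gamma_nD=\int[\vp^+\vp^--\vp_n^+\vp_n^-]_\theta\,d\beta_n+\int B_\theta\vp\,d(\beta-\beta_n).
\]
Note that $|\vp^+\vp^--\vp_n^+\vp_n^-|\le|D(\xi^+)|+|D(\xi^-)|$. Fix $R\ge1$. In view of \eqref{Bbound}, the function $f(t,\rho)=\sup_{|\xi|=\rho}|D(t,\xi)|\le2$ satisfies \eqref{duhamel} for $0<\rho\le R$, with
\[
g(\tau,\rho)=2\iiint W_0(a_-\rho|u|)\,d(\beta-\beta_n)\,dF_\tau dF_\tau\le2R^2q(\tau).
\]
Lemma \ref{compare}, \eqref{semigroup} and \eqref{doubling} give
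\[
\sup_{|\xi|\le R}|D(t,\xi)|\le2R^2\int_0^t\iiint W_{t-\tau}(a_-|u|)\,d(\beta-\beta_n)\,dF_\tau dF_\tau d\tau .
\]
By \eqref{dominate} and dominated convergence, the right hand side tends to $0$ as $n\to\infty$. Thus $F_t=\lim_nF_t^n$ for every $t<T$, and $F_T$ is then determined by weak continuity. Hence there is at most one solution on $[0,T]$.

\subsection{Proofs of Theorems \ref{main} and \ref{stability}}

\begin{proof}[Proof of Theorem \ref{main}]
Under \eqref{crit}, Subsection \ref{s-exist} shows that every subsequence of $F_t^n$ has a further subsequence converging to a solution on $[0,T]$. By Subsection \ref{s-unique}, this solution is unique, and so the whole sequence converges. The Fourier form of \eqref{crit} comes from Theorem \ref{class}. This proves (i).

For any solution on $[0,t]$, \eqref{back} and \eqref{coer} imply
\begin{equation}\label{final}
\iint W_t(|u|)\,dF_0dF_0\le14\exp\Big(\frac{196\,e^{4\mu t}}{p(t)}\Big)<\infty .
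\end{equation}
By \eqref{centering}, the existence of a solution on $[0,T]$ therefore forces \eqref{crit}.

Suppose that \eqref{crit} fails. Apply \eqref{final} to the cross section $b_n$, whose momentum transfer is at most $\mu$, and to the solution $F_t^n$. The left hand side at $t=T$ is $\iint W_T^n(|u|)dF_0dF_0$, which tends to infinity by Lemma \ref{lemW} and \eqref{centering}. Hence $\iint e^{-|u|^2}dF_T^ndF_T^n\to0$. This gives \eqref{vanish}, because every $F\in P_0$ satisfies
\[
F(\{|v-z|\le R\})^2\le e^{4R^2}\iint e^{-|u|^2}dFdF .
\]
Finally, if $0<T^*<\infty$ and \eqref{crit} fails at $T^*$, then the left hand side of \eqref{final} tends to infinity as $t\uparrow T^*$, again by Lemma \ref{lemW}. So $p(t)\to0$, which is the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stability}]
By Theorem \ref{main}, $F_t$ and $\tilde F_t$ are the weak limits of $F_t^n$ and $\tilde F_t^n$. Given a coupling $H_0$ of the initial data, the couplings $H_t^n$ in Lemma \ref{cutoff} are therefore tight. Any limit point is a coupling of $F_t$ and $\tilde F_t$ that satisfies \eqref{cut-stab} for all $\rho$. Integrating with respect to $m(d\rho)$ and taking the infimum over $H_0$, we get \eqref{stab}.

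The function $t\mapsto\int W_0(\rho|v|)dF_t$ is continuous, and by \eqref{cut-mom} it is bounded by $\int W_T(\rho|v|)dF_0$. If $\int h_T\,dF_0<\infty$, this bound is $m$-integrable. Then $t\mapsto\int h\,dF_t$ is finite and continuous, and so $F_t\in C([0,T],P_h)$.

If $m$ is carried by $(0,1]$, then $h_T(r)\le h(1)r^2$, so that $h_T\in\cH$. Integrating \eqref{back} with respect to $m$, we have
\[
\iint h_T(|u|)\,dF_0dF_0\le14\exp\Big(28\int_0^Tq\,dt\Big)\iint h(|u|)\,dF_TdF_T .
\]
The converse statement follows from \eqref{centering}.
\end{proof}

\section{Proofs of Corollaries \ref{coro-alpha} and \ref{coro-life}}\label{s3}

\subsection{Power moments}
We first prove Corollary \ref{coro-alpha}. If $\lambda_\alpha<\infty$ and $F_0\in P_\alpha$, then \eqref{crit} holds for all $T$ by \eqref{Wpower}. For $h(r)=r^\alpha$, we have $h_t(r)=e^{\lambda_\alpha t}r^\alpha$. So Theorems \ref{main} and \ref{stability} give (i), except for the conservation of the mean. For this, take $\psi=\chi(v/k)v_i$ in \eqref{weak}, with $\chi\in C_0^\infty$ equal to $1$ near the origin. By \eqref{taylor},
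\[
|\cA\psi|\lesssim k\int W_0(a_-|u|/k)\,d\beta\lesssim k^{1-\alpha}|u|^\alpha ,
\]
and it suffices to let $k\to\infty$ when $\alpha>1$.

Now let $\lambda_\alpha=\infty$, and take $m(d\rho)=\rho^{-1-\alpha}{\bf 1}_{(0,1]}d\rho$. Then $h(r)$ is comparable to $\min\{r^2,r^\alpha\}$, so $P_h=P_\alpha$. For every $t>0$,
\[
\frac{h_t(r)}{r^\alpha}=\int_0^rW_t(x)\frac{dx}{x^{1+\alpha}}\longrightarrow\frac{2\,\EE X_t^{2-\alpha}}{\alpha(2-\alpha)}=\infty\qquad(r\to\infty).
\]
Choose an increasing sequence $r_k\ge1$ with $h_{1/k}(r_k)\ge2^kr_k^\alpha$ for $k\ge1$. Let $F_0$ carry the mass $2^{-k}r_k^{-\alpha}$, spread uniformly, on each sphere $|v|=r_k$, and the remaining mass at the origin. Then $\int|v|^\alpha dF_0=1$, while $\int h_T\,dF_0\ge\sum_{k\ge1/T}1=\infty$ for every $T>0$. The last assertion of Theorem \ref{stability} gives (ii).

\subsection{The inverse power law singularity}
We write $f\asymp g$ when $f/g$ is bounded above and below by positive constants, which may depend on $b$ and $t$.

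\begin{lemm}\label{asymp}
Assume \eqref{power} and \eqref{dini}, and fix $t>0$. Then, for $r\ge2$,
\[
W_t(r)\asymp r^{2s}\ell(r),\qquad\ell(r)=(\log r)^{-3/4}\exp\big(2\sqrt{\kappa t\log r}\big).
\]
\end{lemm}

\begin{proof}
Consider first the model measure $\Pi^0(dx)=\kappa e^{-(2-2s)x}dx$ on $(0,\infty)$. Let $S_t^0$ be its subordinator, and put $\Omega(r)=\EE\min\{r^2,e^{2S_t^0}\}$. The law of $S_t^0$ consists of an atom at $0$ and the density
\[
e^{-\frac{\kappa t}{2-2s}}e^{-(2-2s)x}\sum_{k\ge1}\frac{(\kappa t)^kx^{k-1}}{k!\,(k-1)!}
=e^{-\frac{\kappa t}{2-2s}}e^{-(2-2s)x}\sqrt{\frac{\kappa t}{x}}\,I_1\big(2\sqrt{\kappa tx}\big).
\]
The modified Bessel function satisfies $I_1(z)\sim e^z/\sqrt{2\pi z}$ as $z\to\infty$. So this density is $\asymp e^{-(2-2s)x}\ell(e^x)$ for $x\ge1$. Hence, for $z\ge1$,
\[
\Omega(e^z)\asymp1+e^{2sz}\int_1^\infty\min\big\{e^{2s(x-z)},e^{-(2-2s)(x-z)}\big\}\,\ell(e^x)\,dx .
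\]
The derivative of $\log\ell(e^x)$ tends to $0$ at infinity. Thus, for every $\varepsilon>0$, we have $\ell(e^x)\le C_\varepsilon e^{\varepsilon|x-z|}\ell(e^z)$ for all $x,z\ge1$, and the last integral is $\asymp\ell(e^z)$. This shows that $\Omega(r)\asymp r^{2s}\ell(r)$ for $r\ge2$. Since $\ell$ is positive and eventually increasing, and since $\Omega(r)\le r^2$, it follows that
\begin{equation}\label{potter}
\Omega(r/y)\le Cy^{-2s}\Omega(r),\qquad r\ge2,\ y\ge1 .
\end{equation}

We now compare $\Pi$ with $\Pi^0$. On $x>1$, only the term with $a_-=e^{-x}$ contributes to $\Pi$, and its density is
\[
8\pi b(\cos\theta)\,a_-^4=8\pi b(\cos\theta)\,a_-^{2+2s}\,e^{-(2-2s)x}.
\]
We have $|8\pi b\,a_-^{2+2s}-\kappa|\lesssim|b\,\theta^{2+2s}-K|+\theta^2$ and $|dx/d\theta|\le1/\theta$. Therefore, by \eqref{dini}, the positive and negative parts $\Pi^\pm$ of $\Pi-\Pi^0$ satisfy
\[
\int_1^\infty e^{(2-2s)x}\,d\Pi^\pm<\infty .
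\]
As $\Pi^+\le\Pi$ and $\Pi^-\le\Pi^0$, both are L\'evy measures of subordinators $S^\pm$, which we take independent of $S$ and $S^0$. Put $Y_\pm=\exp S_t^\pm\ge1$. By \eqref{LK}, $\EE Y_\pm^{2-2s}<\infty$. The identity $\Pi+\Pi^-=\Pi^0+\Pi^+$ shows that $S_t+S_t^-$ and $S_t^0+S_t^+$ have the same law. Hence
\[
V(r):=\EE\big[Y_-^2\,W_t(r/Y_-)\big]=\EE\big[Y_+^2\,\Omega(r/Y_+)\big],\qquad V\ge\max\{W_t,\Omega\}.
\]
By \eqref{potter}, $W_t\le V\le C\Omega$ on $[2,\infty)$. On $[0,2]$, we have $W_t\le r^2\le4\Omega$. Using this upper bound and \eqref{potter} once more, we get for $r\ge2$ and $M\ge1$
\[
\Omega(r)\le V(r)\le M^2W_t(r)+C\,\Omega(r)\,\EE\big[Y_-^{2-2s}{\bf 1}_{\{Y_->M\}}\big].
\]
For large $M$, the last term is at most $\Omega(r)/2$. Thus $W_t\asymp\Omega$.
\end{proof}

Part (ii) of Corollary \ref{coro-life} follows from Lemma \ref{asymp} and Theorem \ref{main}. For (i), let $0<\varepsilon<K$. Define $b^\pm=(K\pm\varepsilon)\theta^{-2-2s}$ for $\theta\le\theta_\varepsilon$ and $b^\pm=b$ otherwise, where $\theta_\varepsilon$ is so small that $b^-\le b\le b^+$. These cross sections satisfy \eqref{power} and \eqref{dini} with the constants $K\pm\varepsilon$. Since $\varepsilon$ is arbitrary, Lemmas \ref{lemW} and \ref{asymp} give
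\[
\log\big(r^{-2s}W_t(r)\big)\sim2\sqrt{\kappa t\log r}\qquad(r\to\infty).
\]
So $\int W_t\,dF_0$ is finite if $2\sqrt{\kappa t}<\zeta$, and infinite if $2\sqrt{\kappa t}>\zeta$. This proves (i).

\subsection{The Debye--Yukawa singularity}
We use the following case of Kohlbecker's Tauberian theorem \cite[Theorem 4.12.1]{BGT}. Let $U$ be a positive measure on $[0,\infty)$ such that $\log\int e^{-\alpha x}dU\sim A\alpha^{-d}$ as $\alpha\to0+$, where $A,d>0$. Then
\begin{equation}\label{kohl}
\log U([0,z])\sim\frac{d+1}{d}\,(dA)^{\frac1{d+1}}\,z^{\frac d{d+1}}\qquad(z\to\infty).
\end{equation}
Under \eqref{debye}, as $\alpha\to0+$,
\[
\lambda_\alpha\sim2\pi K\int_0^1\theta^{\alpha-1}(\log\theta^{-1})^\nu d\theta=2\pi K\,\Gamma(\nu+1)\,\alpha^{-\nu-1}.
\]
The measure $U(dx)=e^{2x}\,\PP(S_t\in dx)$ has the Laplace transform $e^{\lambda_\alpha t}$. So \eqref{kohl} applies with $d=\nu+1$ and $A=2\pi K\Gamma(\nu+1)t$. By \eqref{W} and \eqref{Wpower},
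\[
\log U([0,z])\le\log W_t(e^z)\le\alpha z+\lambda_\alpha t .
\]
For $\alpha=(dA/z)^{1/(d+1)}$, the upper bound has the same asymptotics as \eqref{kohl}. Therefore
\[
\log W_t(r)\sim\frac{\nu+2}{\nu+1}\big(2\pi K\,\Gamma(\nu+2)\,t\big)^{\frac1{\nu+2}}(\log r)^{\frac{\nu+1}{\nu+2}}\qquad(r\to\infty).
\]
Theorem \ref{main} now gives (iii), and the proof of Corollary \ref{coro-life} is complete.

\end{document}
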